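\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{\bf Sharp Low Rank Oracle Inequalities\\ without Logarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study empirical risk minimization with nuclear norm penalty over a convex class of bounded linear functionals of a random Hermitian matrix $X$. We show that a low rank oracle inequality with leading constant one holds as soon as the regularization parameter exceeds a constant multiple of $(\|\E X^2\|/n)^{1/2}$. This threshold has no logarithm of the dimension, it applies to every design with two moments and every sample size, and its order cannot be lowered. In particular, matrix LASSO attains the minimax rate of noisy matrix completion down to a bounded number of observations per row. We also prove that rank penalization satisfies a sharp oracle inequality, again without logarithms, under no condition on the geometry of the design.
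\end{abstract}

\section{Main Results}

Consider $n$ independent copies $(X_j,Y_j)$ of a random pair $(X,Y)$, where the design $X$ lies in the space $\HH_m$ of Hermitian $m\times m$ matrices and the response $Y$ lies in a Borel set $T\subset\R$. We write $P$ for the law of the pair, $\Pi$ for the law of $X$ and $P_n$ for the empirical measure. The nuclear, Hilbert--Schmidt and operator norms are $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|$, and $|\cdot|$ is the Euclidean norm of a vector. A matrix $S$ defines the prediction rule $f_S=\langle S,\cdot\rangle$. Let $\ell:T\times\R\to\R_+$ be a loss with $\E\ell(Y;0)<\infty$, put $(\ell\bullet f)(x,y)=\ell(y;f(x))$, and let $\cE(f)=P(\ell\bullet f)-\inf_gP(\ell\bullet g)$ be the excess risk, the infimum being over measurable $g$. For a closed convex set $\DD\subset\HH_m$ containing $0$, we study the estimator
\begin{equation}\label{est}
\hat S\in\argmin_{S\in\DD}\bigl[P_n(\ell\bullet f_S)+\eps\|S\|_1\bigr].
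\end{equation}
The question is how small $\eps$ may be if $\hat S$ is to predict nearly as well as every low rank oracle $S\in\DD$. The error term of such an oracle inequality is proportional to $\eps^2$, so the answer determines the rate.

The following assumptions are in force throughout, with constants $a,\tau>0$ and $L\ge\tau a$.
\begin{itemize}
\item[(A1)] $|\langle S,X\rangle|\le a$ a.s.\ for all $S\in\DD$.
\item[(A2)] $\ell(y;\cdot)$ is $\Lambda(y)$-Lipschitz on $[-a,a]$, and $\E[\exp(\Lambda^2(Y)/L^2)\mid X]\le e$ a.s.
\item[(A3)] $\cE(f_{(A+B)/2})\le\frac12\cE(f_A)+\frac12\cE(f_B)-\frac\tau8\|f_A-f_B\|_{L_2(\Pi)}^2$ for all $A,B\in\DD$.
\end{itemize}
The losses of quadratic type in Koltchinskii (2012) satisfy (A2) and (A3) with $\Lambda\equiv L=L(a)$ and $\tau=\tau(a)$, in the notation of that paper. The assumptions also cover least squares with a sub-Gaussian response, and quantile losses when the conditional density of $Y$ is bounded below on $[-a,a]$.

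For $S\in\DD$, let $Q$ be the orthogonal projector onto the kernel of $S$, and put $\cP_S^\perp A=QAQ$ and $\cP_SA=A-QAQ$. Let $\beta(S)\in[0,\infty]$ be the smallest $\beta$ such that
\[
\|\cP_SA\|_2\le\beta\|f_A\|_{L_2(\Pi)}\quad\text{for all }A\in{\rm l.s.}(\DD)\text{ with }\|\cP_S^\perp A\|_1\le2\|\cP_SA\|_1,
\]
where l.s.\ is the linear span. With independent Rademacher variables $\eta_j$, set
\[
\Delta=\E\Bigl\|\frac1{\sqrt n}\sum_{j=1}^n\eta_jX_j\Bigr\|,\qquad \sigma_X^2=\|\E X^2\|,\qquad U_X=\bigl\|\,\|X\|\,\bigr\|_{L_\infty}.
\]
For real $k\in[1,m]$, define
\[
\Delta_k=\sigma_X\sqrt{\log\frac{2m}k}\ \bigvee\ \frac{U_X}{\sqrt n}\log\frac mk,
\]
with the convention $\infty\cdot0=0$. Thus $\Delta_m\le\sigma_X$ even if $X$ is unbounded. The letters $c,C,D$ denote positive numerical constants.

\begin{theorem}\label{main}
There are numerical constants $C,D$ with the following property. Let $k\in[1,m]$, and suppose that either
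\begin{itemize}
\item[\rm(i)] $\eps\ge DL\Delta_k/\sqrt n$, or
\item[\rm(ii)] $k=1$, $\Lambda\le L$ and $\eps\ge DL\Delta/\sqrt n$.
\end{itemize}
Then, for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{oracle}
\cE(f_{\hat S})\le\inf_{S\in\DD}\Bigl[\cE(f_S)+\Bigl(\frac2\tau\beta^2(S)\rank(S)\eps^2\bigwedge2\eps\|S\|_1\Bigr)\Bigr]+C\frac{L^2}\tau\,\frac{k+t}n .
\end{equation}
\end{theorem}

Case (ii) contains Theorem 1 of Koltchinskii (2012). It removes the iterated logarithm from the remainder, along with the smoothness of the loss. It also replaces the factor $3$ by $2$, and the constant $5$ in the cone defining $\beta(S)$ by $2$.

The main point is case (i). At $k=1$, the quantity $\Delta_k$ is, up to a constant, the usual bound on $\Delta$ from the noncommutative Bernstein inequality. At $k=m$, both the logarithm and $U_X$ are gone. The price is a remainder of order $m/n$, and for a full-dimensional $\DD$ this remainder is absorbed by the main term.

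\begin{corollary}\label{full}
Suppose that ${\rm l.s.}(\DD)=\HH_m$ and $\eps\ge DL\sigma_X/\sqrt n$. Then, with probability at least $1-e^{-t}$,
\[
\cE(f_{\hat S})\le\inf_{S\in\DD\setminus\{0\}}\Bigl[\cE(f_S)+\frac3\tau\beta^2(S)\rank(S)\eps^2\Bigr]+C\frac{L^2}\tau\,\frac tn .
\]
\end{corollary}

Here are two standard sampling models. In the second, \eqref{est} is taken over real $m_1\times m_2$ matrices.

\begin{corollary}\label{mc}
Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $X$ is uniform on an arbitrary orthonormal basis of $\HH_m$. In this case put $m_1=m_2=m$ and $\mu=\nu=1$.
\item[\rm(b)] $X$ takes values in the matrix units $e_ie_j^\top$ of size $m_1\times m_2$. Each entry has probability at least $1/(\mu m_1m_2)$, and each row and column has probability at most $\nu/(m_1\wedge m_2)$.
\end{itemize}
Let $\eps=DL\sqrt{\nu/(n(m_1\wedge m_2))}$. Then, for every $n\ge1$, with probability at least $1-e^{-t}$,
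\[
\cE(f_{\hat S})\le\inf_{S\in\DD}\Bigl[\cE(f_S)+C\frac{L^2}\tau\,\frac{\mu\nu(m_1\vee m_2)(\rank(S)\vee1)+t}n\Bigr].
\]
\end{corollary}

For example, take the quadratic loss in model (b), let $\DD$ consist of the matrices with entries in $[-a,a]$, and let $Y=\langle S_0,X\rangle+\xi$. Here $S_0\in\DD$ has rank $r\ge1$, and $\xi$ is conditionally centered and sub-Gaussian with parameter $s$. Then $L\asymp a\vee s$ and
\begin{equation}\label{rate}
\frac{\|\hat S-S_0\|_2^2}{m_1m_2}\le C\mu^2\nu(a\vee s)^2\,\frac{r(m_1\vee m_2)+t}n .
\end{equation}
For uniform sampling and $a\asymp s$, this matches the minimax lower bound of Koltchinskii, Lounici and Tsybakov (2011) in its whole range $n\ge r(m_1\vee m_2)$.

The upper bounds for matrix completion in that paper, in Negahban and Wainwright (2012), in Klopp (2014) and, for Lipschitz losses, in Alquier, Cottet and Lecu\'e (2019) all contain a logarithm of the dimension. The closest result to \eqref{rate} is due to Liu and Weng (2024), who remove the logarithm by means of the inequalities of Brailovskaya and van Handel (2024). Their Theorem 2.3 concerns well specified matrix completion. With $d=m_1+m_2$, it requires $n\ge C(m_1\wedge m_2)\log^4d\,\log(dn)$ and an additional upper bound on the probabilities of single entries. Neither condition is needed here, and Theorem \ref{main} is a sharp oracle inequality for all designs.

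Corollary \ref{mc} cannot be obtained from a better estimate of $\Delta$. In uniform square matrix completion with $n\asymp m$, the most frequently sampled row already forces $\Delta\ge c\sigma_X\sqrt{\log m/\log\log m}$. Spectral methods deal with such rows by deleting them (Feige and Ofek (2005); Keshavan, Montanari and Oh (2010)). In our argument observations are discounted only in the proof, and the estimator \eqref{est} is unchanged.

Intermediate values of $k$ are useful as well. Let $X$ be diagonal with independent random signs, and let $\DD$ consist of diagonal matrices. If $n\ge\log(2m/r)$, the choice $k=r$ gives the rate $r\log(2m/r)/n$ against $r$-sparse oracles. Bellec, Lecu\'e and Tsybakov (2018) found this rate for the least squares LASSO.

We now turn to optimality. In the next statement the loss is quadratic, $|Y|=1$, $a=1$ and $m\ge2$ is fixed.

\begin{proposition}\label{lower}
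In {\rm(a)} and {\rm(b)}, let $Y$ be a random sign independent of $X$, so that $\cE(f_0)=0$, and let $\eps=2\lambda\sigma_X/\sqrt n$ with $\lambda\geq0$ fixed.
\begin{itemize}
\item[\rm(a)] There are a bounded design and a set $\DD$ for which $\liminf_n n\E\cE(f_{\hat S})\ge cm^2$ whenever $\lambda\le1/2$.
\item[\rm(b)] There are a bounded design and a set $\DD$ for which $\liminf_n n\E\cE(f_{\hat S})\ge cme^{-\lambda^2}$ for all $\lambda$.
\item[\rm(c)] There are distributions and sets $\DD$, depending on $n$, such that a rank one oracle has zero excess risk, while $\liminf_n n\E\cE(f_{\hat S})\ge(m-1)^2$ for every deterministic sequence $\eps=\eps_n$.
\end{itemize}
\end{proposition}

In the first two examples, \eqref{oracle} with $S=0$ would give $n\E\cE(f_{\hat S})\le Ck$. So by (a) the threshold $\sigma_X/\sqrt n$ cannot be lowered, and by (b) the factor $\sqrt{\log(2m/k)}$ is necessary for a remainder $k/n$. We do not claim that the term involving $U_X$ is optimal. Part (c) shows that no tuning of \eqref{est} gives the rate $m\rank(S)/n$ for all designs, so a factor such as $\beta(S)$ must remain. That rate is nevertheless attainable if computational cost is disregarded.

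\begin{theorem}\label{rk}
Let $\eps\ge DL^2m/(\tau n)$, and let $\tilde S$ minimize $P_n(\ell\bullet f_S)+\eps\rank(S)$ over $\DD$ (a minimizer exists if, for instance, $\DD$ is compact). Under {\rm(A1)--(A3)} alone, with probability at least $1-e^{-t}$,
\[
\cE(f_{\tilde S})\le\inf_{S\in\DD}\bigl[\cE(f_S)+2\eps\rank(S)\bigr]+C\frac{L^2}\tau\,\frac{1+t}n .
\]
\end{theorem}

For an arbitrary design, Law, Ritov, Zhang and Zhu (2021) proved a nearly optimal in-sample bound for rank constrained least squares. Theorem \ref{rk} has no logarithmic loss, holds out of sample and allows misspecification.

The proof of Theorem \ref{main} rests on the following observation. The multipliers $\xi_j$ in the symmetrized process need not make $\|\sum\xi_jX_j\|$ small. It is enough that they lie within Euclidean distance of order $\sqrt k$ of multipliers that do, since the curvature of the risk pays for the difference. This use of curvature is the offset method of Liang, Rakhlin and Sridharan (2015).

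We bound the distance by combining a barrier argument, in the style of Batson, Spielman and Srivastava (2012) and Srivastava and Vershynin (2013), with a Gaussian small ball estimate (Lemma \ref{ball}). For $k$ of order $m$, that estimate is a theorem of Akbas and Sra (2026), from their solution of the matrix Spencer conjecture. They also give a version with a squared logarithm, and Kathuria (2026) obtains the square root of the logarithm in the discrepancy problem. We need the square root in the small ball form, so we include a full proof. Its method is theirs: a barrier with different weights in the bulk and at the edge of the spectrum, a matrix weighted Poincar\'e inequality, and a bound on the averaged resolvent. See also Cordero-Erausquin (2019) and Bansal and Kook (2026).

\section{Proofs}

We may assume that $X$ is not a.s.\ zero. By separability, (A1) holds a.s.\ for all $S\in\DD$ simultaneously. Below, $g$ is a standard Gaussian vector and $\eta$ a Rademacher vector in $\R^n$, both independent of the data.

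Fix an oracle $S\in\DD$. Let $\varphi(x,y;u)$ be defined for $|f_S(x)+u|\le a$, vanish at $u=0$ and be $3\Lambda(y)$-Lipschitz in $u$. Write $(\varphi\bullet f)(x,y)=\varphi(x,y;f(x))$. Given a penalty $\pen\ge0$, put $L_1=42L$ and
\begin{align*}
Z&=\sup_{H\in\DD-S}\Bigl[n(P-P_n)(\varphi\bullet f_H)-\frac{n\tau}{16}\|f_H\|_{L_2(\Pi)}^2-\pen(H)\Bigr],\\
Z_\xi&=\sup_{H\in\DD-S}\Bigl[L_1\sum_j\xi_jf_H(X_j)-\frac\tau{16}\sum_jf_H^2(X_j)-\pen(H)\Bigr],\qquad \xi\in\R^n .
\end{align*}

We first reduce Theorem \ref{main} to a bound on $Z$. Take
\[
\varphi(x,y;u)=2\bigl[\ell(y;f_S(x)+u)-\ell(y;f_S(x)+u/2)\bigr],\qquad \pen(H)=\frac{n\eps}8\|H\|_1,
\]
and let $H=\hat S-S$. Comparing $\hat S$ with the midpoint $S+H/2\in\DD$ in \eqref{est} gives
\[
P_n(\varphi\bullet f_H)\le2\eps\bigl(\|S+H/2\|_1-\|\hat S\|_1\bigr)\le\eps\bigl(\|S\|_1-\|\hat S\|_1\bigr).
\]
By (A3), $P(\varphi\bullet f_H)\ge\cE(f_{\hat S})-\cE(f_S)+\frac\tau4\|f_H\|_{L_2(\Pi)}^2$. Hence
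\begin{equation}\label{basic}
\cE(f_{\hat S})-\cE(f_S)\le\eps V-\frac{3\tau}{16}\|f_H\|_{L_2(\Pi)}^2+\frac Zn,\qquad V:=\|S\|_1-\|\hat S\|_1+\tfrac18\|H\|_1 .
\end{equation}
The triangle inequality gives $V\le\frac98\|S\|_1$. The subgradient inequality for the nuclear norm reads $\|\hat S\|_1\ge\|S\|_1+\langle\sign(S),\cP_SH\rangle+\|\cP_S^\perp H\|_1$, and it gives
\[
V\le|\langle\sign(S),\cP_SH\rangle|+\tfrac18\|\cP_SH\|_1-\tfrac78\|\cP_S^\perp H\|_1 .
\]
If $V>0$, it follows that $\|\cP_S^\perp H\|_1\le\frac97\|\cP_SH\|_1$, so $H$ lies in the cone defining $\beta(S)$. Since $\rank(\cP_SH)\le2\rank(S)$, we then have
\[
V\le(1+\sqrt2/8)\sqrt{\rank(S)}\,\beta(S)\|f_H\|_{L_2(\Pi)}.
\]
Maximize the right side of \eqref{basic} over $\|f_H\|_{L_2(\Pi)}$ and use $\frac43(1+\sqrt2/8)^2<2$. Whatever the sign of $V$, we get
\begin{equation}\label{reduced}
\cE(f_{\hat S})\le\cE(f_S)+\Bigl(\frac2\tau\beta^2(S)\rank(S)\eps^2\bigwedge2\eps\|S\|_1\Bigr)+\frac Zn .
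\end{equation}

The bound on $Z$ takes four lemmas.

\begin{lemma}\label{sym}
For all $\varphi$ and $\pen$ as in the definition of $Z$, and every $\kappa>0$, we have $\E e^{\kappa Z}\le\E e^{\kappa Z_g}$. If $\Lambda\le L$, then also $\E e^{\kappa Z}\le\E e^{\kappa Z_\eta}$.
\end{lemma}

\begin{proof}
Put $\psi=\varphi-\tau u^2/32$. Since $|u|\le2a$ and $\tau a\le L$, this function is Lipschitz with constant $\Lambda'(y)=3\Lambda(y)+L$. We have
\[
Z=\sup_H\Bigl[n(P-P_n)(\psi\bullet f_H)-\frac{n\tau}{32}(P+P_n)f_H^2-\pen(H)\Bigr].
\]
By Jensen's inequality, we may replace $P$ by the empirical measure of an independent sample. The quadratic term is invariant under exchanging corresponding points of the two samples, so we may insert the signs $\eta_j$ in the first term. Splitting the supremum between the two samples and using convexity, we obtain
\[
\E e^{\kappa Z}\le\E\exp\Bigl(\kappa\sup_H\Bigl[2\sum_j\eta_j(\psi\bullet f_H)(X_j,Y_j)-\frac\tau{16}\sum_jf_H^2(X_j)-\pen(H)\Bigr]\Bigr).
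\]

Next we apply contraction, one index $j$ at a time. Condition on everything except $\eta_j$, and write the bracket as $b(H)+\eta_jv(H)$. With $u(H)=2\Lambda'(Y_j)f_H(X_j)$, we have $|v|\le|u|$ and $|v(H)-v(H')|\le|u(H)-u(H')|$. Therefore $A_\pm=\sup(b\pm v)$ and $B_\pm=\sup(b\pm u)$ satisfy
\[
A_+\vee A_-\le B_+\vee B_-,\qquad A_++A_-\le B_++B_- .
\]
These two inequalities imply $e^{\kappa A_+}+e^{\kappa A_-}\le e^{\kappa B_+}+e^{\kappa B_-}$. So the first sum may be replaced by $2\sum_j\eta_j\Lambda'(Y_j)f_H(X_j)$.

Given the design, the resulting exponential is convex in each of the independent multipliers $\eta_j\Lambda'(Y_j)$. For convex $F$, the function $s\mapsto\E F(\eta_js)$ is nondecreasing on $\R_+$. If $\Lambda\le L$, then $2\Lambda'\le L_1$, and the second claim follows. In general, (A2) gives
\[
\PP\{\Lambda(Y)>2L(1+s)\mid X\}\le e^{1-4(1+s)^2}\le\PP\{|g_1|>s\},\qquad s\ge0 .
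\]
Thus $\Lambda'(Y_j)$ is conditionally stochastically dominated by $7L(1+|g_j|)$. Finally, for convex $F$,
\[
\E F(\eta_j(1+|g_j|))\le\tfrac12\E F(2\eta_j)+\tfrac12\E F(2g_j)\le\E F(3g_j),
\]
because $\E|3g_j|\ge2$. This proves the first claim.
\end{proof}

\begin{lemma}\label{ball}
Let $A_1,\dots,A_n\in\HH_m$ satisfy $\|\sum_iA_i^2\|\le\sigma^2$. Then, for $1\le k\le m$,
\[
\PP\Bigl\{\Bigl\|\sum_ig_iA_i\Bigr\|\le30\sigma\sqrt{\log(2m/k)}\Bigr\}\ge e^{-k}.
\]
\end{lemma}

\begin{proof}
Rescale so that $\sigma^{-2}=900\log(2m/k)$. Then $\sigma^2\le1/600$, and the radius of the ball is $1$. Put $\alpha=\exp(-1/(64\sigma^2))$. Fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,1/4]$, $\theta=1$ on $[1/2,\infty)$ and $\theta'\le5$. Define an even convex function $\phi\ge0$ on $(-1,1)$ by
\[
\phi(0)=0,\qquad \phi'(z)=\alpha z+\frac4\alpha\bigl(\chi(z)-\chi(-z)\bigr),\qquad \chi(z)=\frac{\theta(z)}{1-z}.
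\]
Near $\pm1$, the function $e^{-\phi}$ vanishes like $(1-|z|)^{4/\alpha}$. We extend it by zero to a $C^1$ function on $\R$. Let
\[
G=G(x)=\sum_ix_iA_i,\qquad \Omega=\{x\in\R^n:\|G\|<1\},\qquad \Phi(x)=\tfrac12|x|^2+\tr\phi(G).
\]
Write $\E_*$ for expectation under the even probability density on $\Omega$ proportional to $e^{-\Phi}$. Set $R=(I-G)^{-1}$ and $\bar R=\E_*R$. The eigenvalues of $G$ are denoted by $z_p$, and $r_p=(1-z_p)^{-1}$. Matrix entries and vector coordinates refer to an eigenbasis of $G$. Steps 1--3 use only the upper bound on $\|\sum A_i^2\|$ and $\sigma^2\le1/600$, so they also apply to $sA_i$ and $s\sigma$ for $0<s\le1$, with the same $\phi$.

\smallskip\noindent{\it Step 1: a curvature bound.}
Put $B_i=R^{1/2}A_iR^{1/2}$ and $\Phi_{ij}=\partial_i\partial_j\Phi$. We claim that, for all $v_1,\dots,v_n\in\mathbb C^m$,
\begin{equation}\label{curv}
\sum_{i,j}\Phi_{ij}v_j^*v_i-\Bigl|\sum_{i,j}v_j^*B_iB_jv_i\Bigr|\ge\frac12\sum_i|v_i|^2 .
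\end{equation}
Let $h_{pq}=(\phi'(z_p)-\phi'(z_q))/(z_p-z_q)$, interpreted as $\phi''(z_p)$ when $z_p=z_q$. Let $F_{qpl}=\sum_iA_i(q,p)v_i(l)$. The formula for the Hessian of a trace function, and a direct expansion, give
\begin{align}
\sum_{i,j}\Phi_{ij}v_j^*v_i&=\sum_i|v_i|^2+\sum_{p,q,l}h_{pq}|F_{qpl}|^2,\label{hess}\\
\sum_{i,j}v_j^*B_iB_jv_i&=\sum_{p,q,l}r_p\sqrt{r_qr_l}\,F_{qpl}\overline{F_{lpq}}.\label{swap}
\end{align}
If $z_p>1/2$ and $z_p\ge z_q$, then $\chi(z_p)-\chi(z_q)\ge r_p-r_q=(z_p-z_q)r_pr_q$. Thus $h_{pq}\ge(4/\alpha)r_pr_q$ whenever $z_p\vee z_q>1/2$. For all other pairs, $h_{pq}\ge\alpha\ge(\alpha/4)r_pr_q$. Consequently,
\[
r_p\sqrt{r_qr_l}\le\sqrt{h_{pq}h_{pl}}\qquad\text{if }z_p\vee z_q\vee z_l>1/2 .
\]
By the Cauchy--Schwarz inequality, these triples contribute at most $\sum h_{pq}|F_{qpl}|^2$ to the modulus of \eqref{swap}.

The remaining triples contribute $\sum_{i,j}v_j^*\tilde B_i\tilde B_jv_i$, where $\tilde B_i$ is the compression of $B_i$ to the spectral subspace $\{z\le1/2\}$ of $G$. On this subspace $R\preceq2I$, so $\|\sum\tilde B_i^2\|\le4\sigma^2$. Hence
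\[
\Bigl|\sum_{i,j}v_j^*\tilde B_i\tilde B_jv_i\Bigr|\le\sum_{i,j}|\tilde B_iv_j|\,|\tilde B_jv_i|\le\sum_{i,j}|\tilde B_iv_j|^2\le4\sigma^2\sum_j|v_j|^2 .
\]
Together with \eqref{hess}, this proves \eqref{curv}.

\smallskip\noindent{\it Step 2: a Poincar\'e inequality.}
We show that every smooth $u:\Omega\to\mathbb C^m$ that is bounded and has bounded first derivatives satisfies
\begin{equation}\label{poinc}
\E_*u^*Ru-(\E_*Ru)^*\bar R^{-1}(\E_*Ru)\le2\sum_i\E_*(\partial_iu)^*R\,\partial_iu .
\end{equation}
For $b>0$, the set $\Omega_b=\{\Phi<b\}$ is convex, has smooth boundary and has compact closure in $\Omega$. On $\Omega_b$, consider the matrix weight $w=e^{-\Phi}R$ and the operator
\[
\mathcal Lu=w^{-1}\sum_i\partial_i(w\,\partial_iu)=\sum_i\partial_i^2u+\sum_i\Gamma_i\partial_iu,\qquad \Gamma_i=-(\partial_i\Phi)I+A_iR,
\]
with Neumann boundary conditions. It is self-adjoint in $L_2(w)$ and has discrete spectrum. Its kernel consists of the constants, and its eigenfunctions are smooth up to the boundary by elliptic regularity.

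Let $-\mathcal Lu=\lambda u$ with $u$ nonconstant. Differentiate in $x_j$, multiply by $(\partial_ju)^*w$, sum over $j$ and integrate by parts. With ${\bf n}=\nabla\Phi/|\nabla\Phi|$, this gives
\begin{align*}
\lambda\int\sum_j(\partial_ju)^*w\,\partial_ju={}&\int\sum_{i,j}(\partial_{ij}u)^*w\,\partial_{ij}u-\int_{\partial\Omega_b}\sum_j(\partial_ju)^*w\,\partial_{\bf n}\partial_ju\\
&+\int\sum_{i,j}(\partial_ju)^*w\,(\Phi_{ij}I-A_iRA_jR)\,\partial_iu .
\end{align*}
On the boundary, $\sum_i\partial_i\Phi\,\partial_iu=0$, so the gradient of each component of $\bar u$ is tangential. Differentiating this identity along those gradients yields
\[
-|\nabla\Phi|\sum_j(\partial_ju)^*w\,\partial_{\bf n}\partial_ju=\sum_{i,j}\Phi_{ij}(\partial_ju)^*w\,\partial_iu\ge0 .
\]
So the first two terms are nonnegative. By \eqref{curv} with $v_i=R^{1/2}\partial_iu$, the third is at least $\frac12\int\sum_j(\partial_ju)^*w\,\partial_ju$. Therefore $\lambda\ge1/2$. This spectral gap is exactly \eqref{poinc} on $\Omega_b$. Since $w$ is integrable on $\Omega$, we may let $b\to\infty$.

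\smallskip\noindent{\it Step 3: the resolvent near the edge.}
Apply \eqref{poinc} to $u=(I-G)e$ for an arbitrary $e\in\mathbb C^m$. As $\E_*G=0$, we obtain
\[
I-\bar R^{-1}\preceq2\sum_iA_i\bar RA_i\preceq2\sigma^2\|\bar R\|I .
\]
Thus $\varrho=\|\bar R\|$ satisfies $\varrho-1\le2\sigma^2\varrho^2$, which excludes $\varrho=2$. When $A_i$ is replaced by $sA_i$, the value of $\varrho$ is continuous in $s\in[0,1]$ by dominated convergence, and it equals $1$ at $s=0$. Hence $\varrho<2$. Since $R=I+G+G^2R$, it follows that
\begin{equation}\label{res}
0\preceq\E_*G^2R=\bar R-I\preceq8\sigma^2I .
\end{equation}

Let $\mathcal I=\{p:z_p>1/4\}$, $\Upsilon=\E_*\sum_{p\in\mathcal I}r_p<\infty$ and $N=\E_*\theta(G)R$. Apply \eqref{poinc} to $u=\theta(G)e$ and sum over $e$ in a fixed orthonormal basis. This gives
\[
\E_*\tr\theta^2(G)R\le\tr(N\bar R^{-1}N)+2\,\E_*\sum_{p,q}r_p\theta_{pq}^2s_{pq},
\]
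where $\theta_{pq}$ is the divided difference of $\theta$ at $z_p,z_q$, and $s_{pq}=\sum_i|A_i(p,q)|^2$.

From $\theta(z)\le16z^2$ and \eqref{res} we get $0\preceq N\preceq128\sigma^2I$. Also $\tr N\le\Upsilon$ and $\bar R\succeq I$. So the first term on the right is at most $128\sigma^2\Upsilon$. The array $s_{pq}$ is symmetric, with row sums at most $\sigma^2$. Moreover $|\theta_{pq}|\le5$, and $\theta_{pq}=0$ unless $p$ or $q$ belongs to $\mathcal I$. If only $q$ does, then $r_p\le r_q$. So the second term is at most $100\sigma^2\Upsilon$. Consequently,
\[
\Upsilon\le\E_*\tr\theta^2(G)R+2\E_*|\mathcal I|\le228\sigma^2\Upsilon+2\E_*|\mathcal I|,\qquad\text{and hence}\qquad\Upsilon\le4\E_*|\mathcal I| .
\]

By the theorem of Harg\'e (2004), a centered probability measure with log-concave density relative to the standard Gaussian measure gives every convex function an expectation no larger than its Gaussian expectation. For the Gaussian series, $\E\tr e^{yG(g)}\le me^{y^2\sigma^2/2}$ (Tropp (2012)). Taking $y=1/(4\sigma^2)$ and using $|\mathcal I|\le e^{-y/4}\tr e^{yG}$, we conclude that
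\begin{equation}\label{edge}
\E_*\tr G^2\le m\sigma^2,\qquad \Upsilon\le4m\exp\bigl(-1/(32\sigma^2)\bigr).
\end{equation}

\smallskip\noindent{\it Step 4: the partition function.}
Let $\mathcal Z(s)=\E\exp(-\tr\phi(sG(g)))$. Then $\mathcal Z(0)=1$ and $\mathcal Z(1)\le\PP\{\|G(g)\|<1\}$. The quantity $-s\mathcal Z'(s)/\mathcal Z(s)$ equals $\E_*\tr G\phi'(G)$, computed for the matrices $sA_i$. By symmetry and \eqref{edge},
\[
-s\frac{\mathcal Z'(s)}{\mathcal Z(s)}\le\alpha ms^2\sigma^2+\frac{32m}\alpha\exp\Bigl(-\frac1{32s^2\sigma^2}\Bigr)\le33\alpha ms^2 .
\]
The last step uses $\exp(-1/(32s^2\sigma^2))\le\alpha^2e^{1-s^{-2}}\le\alpha^2s^2$. Integrating over $(0,1]$ gives $-\log\mathcal Z(1)\le17\alpha m\le17m(k/2m)^{14}\le k$.
\end{proof}

To apply Lemma \ref{ball} conditionally on the design, we must control $\sum X_j^2$. This becomes possible after removing $k$ terms. Assume $\Delta_k<\infty$ and put
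\[
b_0=8n\sigma_X^2\quad\text{if }k\ge m/2,\qquad b_0=8n\sigma_X^2\vee12U_X^2\log(m/k)\quad\text{if }k<m/2 .
\]
In both cases,
\begin{equation}\label{b0}
30\sqrt{2b_0\log(2m/k)}\le210\sqrt n\,\Delta_k .
\end{equation}

\begin{lemma}\label{trim}
With probability at least $1/2$, there is a set $J\subset\{1,\dots,n\}$ such that $|J|\le k$ and $\|\sum_{j\notin J}X_j^2\|\le2b_0$.
\end{lemma}

\begin{proof}
Let $b_j=b_0+3j\sigma_X^2\le2b_0$ and $M_0=0$. At step $j$, put
\[
R_j=(b_jI-M_{j-1})^{-1},\qquad E_j=R_j^{1/2}X_j^2R_j^{1/2}.
\]
If $\|E_j\|\le1/2$, set $M_j=M_{j-1}+X_j^2$. Otherwise, set $M_j=M_{j-1}$ and put $j$ in $J$. By induction $M_j\prec b_jI$, so by Markov's inequality it suffices to prove $\E|J|\le k/2$.

Let $\Psi_j=\tr(b_jI-M_j)^{-2}$. If $j\notin J$, then $(I-E_j)^{-1}\preceq I+2E_j$ and $R_jX_j^2R_j\preceq R_j/2$. Hence
\[
\Psi_j\le\tr(R_j+2R_jX_j^2R_j)^2\le\tr R_j^2+6\tr(R_j^3X_j^2).
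\]
The resulting bound also holds if $j\in J$. By convexity of $s\mapsto s^{-2}$,
\[
\E[\Psi_j\mid X_1,\dots,X_{j-1}]\le\tr R_j^2+6\sigma_X^2\tr R_j^3\le\Psi_{j-1}.
\]
Therefore $\E\tr R_j^2\le\Psi_0=m/b_0^2$.

If $k\ge m/2$, then $\PP\{j\in J\}\le2\E\tr E_j\le2\sigma_X^2\E\tr R_j\le2\sigma_X^2m/b_0$. Thus $\E|J|\le m/4\le k/2$.

If $k<m/2$, then $b_0\ge8U_X^2$. Let $Q_j$ be the spectral projector of $M_{j-1}$ for the eigenvalues above $b_0/2$. Since $R_j(I-Q_j)\preceq(2/b_0)I$, we have $\|E_j\|\le\frac14+\tr(R_jQ_jX_j^2)$. Hence
\[
\PP\{j\in J\}\le4\sigma_X^2\E\tr(R_jQ_j)\le4\sigma_X^2\frac{\sqrt m}{b_0}(\E\tr Q_j)^{1/2}.
\]
Now $M_{j-1}\preceq\sum_iX_i^2$ and $\E\exp(X^2/U_X^2)\preceq(1+(e-1)\sigma_X^2/U_X^2)I$. The Golden--Thompson inequality then gives
\[
\E\tr Q_j\le e^{-b_0/(2U_X^2)}\,\E\tr\exp\Bigl(\sum_iX_i^2/U_X^2\Bigr)\le me^{-b_0/(4U_X^2)}\le k^2/m .
\]
So $\E|J|\le4n\sigma_X^2k/b_0\le k/2$.
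\end{proof}

Let $\rho(\xi,\lambda)$ denote the Euclidean distance from $\xi\in\R^n$ to the random convex set
\[
K(\lambda)=\Bigl\{v\in\R^n:\Bigl\|\sum_jv_jX_j\Bigr\|\le\lambda\Bigr\}.
\]

\begin{lemma}\label{dist}
We have
\[
\E\exp\bigl(\rho^2(g,210\sqrt n\,\Delta_k)/32\bigr)\le2e^{k/2},\qquad \E\exp\bigl(\rho^2(\eta,4\sqrt n\,\Delta)/32\bigr)\le4 .
\]
\end{lemma}

\begin{proof}
We use two known inequalities. For a set $\mathcal A$ in a product probability space, let $d(x,\mathcal A)$ be the least Euclidean norm of a point in the convex hull of the vectors $(1_{x_j\ne y_j})_{j\le n}$, $y\in\mathcal A$. Talagrand (1995) proved that $\E e^{d^2(\cdot,\mathcal A)/4}\le1/\PP(\mathcal A)$. Maurey (1991) proved that $\E e^{\dist^2(g,K)/4}\le1/\PP\{g\in K\}$ for Borel $K\subset\R^n$.

We also use the following remark. Given weights $p\in[0,1]^n$, let $K'=\{v:\|\sum v_jp_jX_j\|\le\lambda\}$, and write $\circ$ for the coordinatewise product. If $v\in K'$, then $v\circ p\in K(\lambda)$. Therefore
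\begin{equation}\label{weights}
\rho(\xi,\lambda)\le|\xi\circ(1-p)|+\dist(\xi,K').
\end{equation}

For the first bound, let $\mathcal A\subset\HH_m^n$ be the set of designs $y$ that admit a set $J(y)$ as in Lemma \ref{trim}. Fix the design and put $d=d((X_j)_j,\mathcal A)$. There is a finitely supported law $\PP'$ on $\mathcal A$ with $\sum_j\PP'\{y_j\ne X_j\}^2=d^2$. Define $p_j=\PP'\{y_j=X_j,\ j\notin J(y)\}$. Then
\[
\sum_jp_j^2X_j^2\preceq\sum_jp_jX_j^2\preceq2b_0I,\qquad |1-p|^2\le2d^2+2\sum_j\PP'\{j\in J(y)\}\le2d^2+2k .
\]
Take $\lambda=210\sqrt n\,\Delta_k$. By Lemma \ref{ball} and \eqref{b0}, the set $K'$ has Gaussian measure at least $e^{-k}$. Note that $\E e^{sg_1^2/4}\le e^{s/2}$ for $s\in[0,1]$. Combining \eqref{weights} with the Cauchy--Schwarz inequality and Maurey's inequality, we get
\[
\E_ge^{\rho^2/16}\le\bigl(\E_ge^{|g\circ(1-p)|^2/4}\bigr)^{1/2}e^{k/2}\le e^{d^2/2+k}.
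\]
Hence $\E_ge^{\rho^2/32}\le e^{d^2/4+k/2}$. Since $\PP(\mathcal A)\ge1/2$, Talagrand's inequality gives the first bound.

For the second bound, take $\mathcal A=\{y:\E_\eta\|\sum\eta_jy_j\|\le2\sqrt n\,\Delta\}$, which has probability at least $1/2$. Choose $d$ and $\PP'$ as before, and let $p_j=\PP'\{y_j=X_j\}$, so that $|1-p|=d$. Deleting terms from a Rademacher sum does not increase its expected norm. By convexity, $\E_\eta\|\sum\eta_jp_jX_j\|\le2\sqrt n\,\Delta$. Thus, for $\lambda=4\sqrt n\,\Delta$, the set $\mathcal B=K'\cap\{-1,1\}^n$ has probability at least $1/2$. As $K'$ is convex, $\dist(\eta,K')\le2d(\eta,\mathcal B)$. Now \eqref{weights} gives $\rho^2/32\le d^2/16+d^2(\eta,\mathcal B)/4$. Apply Talagrand's inequality first in $\eta$ and then in the design.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), let $\xi=g$ and $\lambda=210\sqrt n\,\Delta_k$. In case (ii), let $\xi=\eta$ and $\lambda=4\sqrt n\,\Delta$. If $D\ge8\cdot42\cdot210$, then $n\eps/8\ge L_1\lambda$. Let $v$ be the point of $K(\lambda)$ nearest to $\xi$, and write $\xi=v+(\xi-v)$. For every $H$,
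\[
\sum_j\xi_jf_H(X_j)\le\lambda\|H\|_1+\rho(\xi,\lambda)\Bigl(\sum_jf_H^2(X_j)\Bigr)^{1/2}.
\]
Therefore $Z_\xi\le4L_1^2\rho^2(\xi,\lambda)/\tau$. With $\kappa=\tau/(128L_1^2)$, Lemmas \ref{sym} and \ref{dist} yield $\E e^{\kappa Z}\le4e^k$. So $Z\le(k+\log4+t)/\kappa$ with probability at least $1-e^{-t}$.

The infimum in \eqref{oracle} is not random. It remains to apply \eqref{reduced} to a single $S$ that attains it to within $L^2/(\tau n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
Let $S\ne0$, and let $e$ be a unit vector in its range. The matrices $eu^*+ue^*$, $u\in\mathbb C^m$, form a real subspace of dimension $2m-1$ on which $\cP_S^\perp$ vanishes. The projection of $X$ onto this subspace has squared norm at most $2|Xe|^2$. Summing the inequality defining $\beta(S)$ over an orthonormal basis of the subspace gives
\[
2m-1\le2\beta^2(S)\E|Xe|^2\le2\beta^2(S)\sigma_X^2 .
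\]
Use Theorem \ref{main} with $k=m$. If $D^2\ge2C$, then $CL^2m/(\tau n)\le\beta^2(S)\eps^2/\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mc}]
In case (a), $\beta(S)\le m$. Also $\sigma_X^2=1/m$, because the sum of the squares of the elements of any orthonormal basis of $\HH_m$ is $mI$. In case (b), replace $X$ and $S$ by
\[
\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}\qquad\text{and}\qquad\frac12\begin{pmatrix}0&S\\S^\top&0\end{pmatrix}.
\]
This preserves predictions and $\|S\|_1$, and it doubles the rank. We then have $m=m_1+m_2$, $\sigma_X^2\le\nu/(m_1\wedge m_2)$ and $\beta^2(S)\le\mu m_1m_2/2$. In both cases, apply Theorem \ref{main} with $k=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $\mathbb V=\HH_m$ in (a), and let $\mathbb V$ be the space of diagonal matrices in (b). Take $X$ uniform on an orthonormal basis $E_1,\dots,E_N$ of $\mathbb V$, and put $\DD=\{S\in\mathbb V:\max_l|\langle S,E_l\rangle|\le1\}$. Then $\sigma_X^2=1/m$ and $\cE(f_S)=\|S\|_2^2/N$. The matrix $\sqrt n\,\hat S$ minimizes, over $\sqrt n\,\DD$, the convex function
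\[
B\mapsto P_nf_B^2-2\Bigl\langle n^{-1/2}\sum_jY_jX_j,B\Bigr\rangle+2\lambda\sigma_X\|B\|_1 .
\]
The quadratic form tends to $\|B\|_2^2/N$. The coefficient of the linear term tends in law to $N^{-1/2}W$, where $W=\sum_l\gamma_lE_l$ with independent standard normal $\gamma_l$. The limiting function is strictly convex, so the minimizers converge in law, and the limit is given by soft thresholding of the eigenvalues $z_p$ of $W$. Thus
\[
n\cE(f_{\hat S})\ \xrightarrow{\ d\ }\ \sum_{p=1}^m\bigl(|z_p|-\lambda\sqrt{N/m}\bigr)_+^2 .
\]
In (a), $N=m^2$, the limit is at least $(\|W\|_2-\lambda m)_+^2$, and $\E\|W\|_2\ge m\sqrt{2/\pi}$. In (b), $N=m$, and the limit has mean $m\E(|\gamma_1|-\lambda)_+^2\ge cme^{-\lambda^2}$. Both claims follow from Fatou's lemma.

For (c), with probability $1/2$ draw $(X,Y)$ from example (a) in the upper left block of size $m-1$. Otherwise, let $X=n^{-1}e_me_m^*$ and $Y=1$. Let $\DD$ consist of the corresponding block diagonal matrices with $|f_S(X)|\le1$ a.s. The oracle $ne_me_m^*$ has zero excess risk, and \eqref{est} splits between the two blocks. If $\eps_n\ge2/n$, then $\hat S_{mm}=0$ and $\cE(f_{\hat S})\ge1/2$. Along the remaining $n$, we have $\sqrt n\,\eps_n\to0$. The argument above then shows that the contribution of the upper block to $n\cE(f_{\hat S})$ tends in law to $\chi^2_{(m-1)^2}$.
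\end{proof}

\begin{proof}[Proof of Theorem \ref{rk}]
Fix $S\in\DD$ and let $H=\tilde S-S$. This time take $\pen(H)=n\eps\rank(H)/2$ and
\[
\varphi(x,y;u)=\tfrac32\ell(y;f_S(x)+u)-\ell(y;f_S(x)+u/2)-\tfrac12\ell(y;f_S(x)).
\]
Compare $\tilde S$ with $(S+\tilde S)/2$ and, with weight $1/2$, with $S$. Subadditivity of the rank gives
\[
P_n(\varphi\bullet f_H)\le\eps\rank(S)+\frac\eps2\bigl(\rank(S)-\rank(\tilde S)\bigr)\le2\eps\rank(S)-\frac\eps2\rank(H).
\]
By (A3), $P(\varphi\bullet f_H)\ge\cE(f_{\tilde S})-\cE(f_S)+\frac\tau8\|f_H\|_{L_2(\Pi)}^2$. Hence
\begin{equation}\label{rkred}
\cE(f_{\tilde S})\le\cE(f_S)+2\eps\rank(S)+Z/n .
\end{equation}

Condition on the design. Let $T_q$ be the set of unit vectors of the form $(f_A(X_j))_{j\le n}$ with $A\in\HH_m$ and $\rank(A)\le q$. Put $W_q=\sup_{z\in T_q}\langle g,z\rangle$, or $W_q=0$ if $T_q$ is empty. With $\kappa=\tau/(128L_1^2)$,
\[
\kappa Z_g\le\max_{1\le q\le m}\bigl(W_q^2/32-\kappa n\eps q/2\bigr)_+ .
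\]

Write $A=\sum_{l\le q}s_lu_lu_l^*$. For fixed $\zeta\in\R^n$, the quantity $\sum_j\zeta_jf_A(X_j)$ is a cubic polynomial in $d=q(2m+1)$ real parameters. By Warren (1968), $M\ge d$ such polynomials have at most $(CM/d)^d$ sign patterns. So the half-spaces $\{\zeta:\langle\zeta,z\rangle>0\}$, $z\in T_q$, form a class of VC dimension at most $Cd$. By Haussler (1995), a subfamily whose pairwise symmetric differences have Gaussian measure at least $\delta\in(0,1)$ has at most $(C/\delta)^{Cd}$ members. The symmetric difference corresponding to $z$ and $z'$ has measure $\angle(z,z')/\pi\ge|z-z'|/\pi$. Thus $T_q$ has Euclidean covering numbers at most $(C/\delta)^{Cd}$, and Dudley's entropy bound gives $\E_gW_q\le C\sqrt{qm}$.

Since $W_q$ is a nonnegative $1$-Lipschitz function of $g$, Gaussian concentration yields $\E_ge^{W_q^2/32}\le2e^{Cqm}$. For $D$ large enough, Lemma \ref{sym} now gives
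\[
\E e^{\kappa Z}\le1+2\sum_{q\ge1}e^{Cqm-\kappa n\eps q/2}\le3 .
\]
We conclude from \eqref{rkred} as in the proof of Theorem \ref{main}.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Akbas, E. and Sra, S. (2026). A proof of the matrix Spencer conjecture. arXiv:2608.28816.

Alquier, P., Cottet, V. and Lecu\'e, G. (2019). Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. {\it Ann. Statist.} 47.

Bansal, N. and Kook, Y. (2026). A simpler proof of the matrix Spencer theorem. arXiv:2609.16100.

Batson, J., Spielman, D. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. {\it SIAM J. Comput.} 41.

Bellec, P., Lecu\'e, G. and Tsybakov, A. (2018). Slope meets Lasso: improved oracle bounds and optimality. {\it Ann. Statist.} 46.

Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. {\it Geom. Funct. Anal.} 34.

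Cordero-Erausquin, D. (2019). On matrix-valued log-concavity and related Pr\'ekopa and Brascamp--Lieb inequalities. {\it Adv. Math.} 351.

Feige, U. and Ofek, E. (2005). Spectral techniques applied to sparse random graphs. {\it Random Structures Algorithms} 27.

Harg\'e, G. (2004). A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. {\it Probab. Theory Related Fields} 130.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. {\it J. Combin. Theory Ser. A} 69.

Kathuria, T. (2026). A walk from free probability to matrix discrepancy I: matrix Spencer. arXiv:2609.18914.

Keshavan, R., Montanari, A. and Oh, S. (2010). Matrix completion from noisy entries. {\it J. Mach. Learn. Res.} 11.

Klopp, O. (2014). Noisy low-rank matrix completion with general sampling distribution. {\it Bernoulli} 20.

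Koltchinskii, V. (2012). Sharp oracle inequalities in low rank estimation. arXiv:1210.1144.

Koltchinskii, V., Lounici, K. and Tsybakov, A. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. {\it Ann. Statist.} 39.

Law, M., Ritov, Y., Zhang, R. and Zhu, Z. (2021). Rank-constrained least-squares: prediction and inference. arXiv:2111.14287.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. arXiv:1502.06134.

Liu, D. and Weng, H. (2024). Sharp bounds for multiple models in matrix completion. arXiv:2411.13199.

Maurey, B. (1991). Some deviation inequalities. {\it Geom. Funct. Anal.} 1.

Negahban, S. and Wainwright, M. (2012). Restricted strong convexity and weighted matrix completion: optimal bounds with noise. {\it J. Mach. Learn. Res.} 13.

Srivastava, N. and Vershynin, R. (2013). Covariance estimation for distributions with $2+\eps$ moments. {\it Ann. Probab.} 41.

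Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. {\it Publ. Math. IH\'ES} 81.

Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. {\it Found. Comput. Math.} 12.

Warren, H. (1968). Lower bounds for approximation by nonlinear manifolds. {\it Trans. Amer. Math. Soc.} 133.
\par}
\end{document}
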